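\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{d})}
\newcommand{\UM}{\mathrm{UM}_n(\boldsymbol{d})}
\newcommand{\Unot}{\mathbb{U}^0_{\downarrow}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\uX}{\underline{X}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\dto}{\xrightarrow{d}}
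\newcommand{\pto}{\xrightarrow{\PR}}

\title{Critical window for the configuration model:\\ one short proof for three universality classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the component sizes and surplus edges of the critical configuration model. Dhara's thesis (2018) shows that they converge jointly, in a strong topology, to the excursion lengths of a stochastic process and the numbers of Poisson marks on these excursions. It treats degrees with finite third moment, infinite third moment and infinite second moment by separate arguments. We give one short proof for all three. Exponential clocks turn the exploration process into a sum of independent terms, and a single martingale estimate for the component of one vertex gives all the required tightness. The proof also covers limits with both a Brownian part and jumps, and it extends quickly to uniform simple graphs and to percolation. For infinite second moment, we show that isolated edges have to be discarded for the known statement to hold, and we prove the amended statement.
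\end{abstract}

\section{Introduction}

Aldous \cite{A97} described the components of the critical Erd\H{o}s--R\'enyi graph through the excursions of a Brownian motion with parabolic drift. The central result of Dhara's thesis \cite{D18} is the corresponding theorem for the configuration model, proved with van der Hofstad, van Leeuwaarden and Sen \cite{DHLS17,DHLS20}. The limit is Brownian when the degrees have a finite third moment, and a pure-jump process when they follow a power law with exponent $\tau\in(3,4)$. A third limit appears for percolation when $\tau\in(2,3)$; see \cite[Chapter 6]{D18} and \cite{DHL21}. Convergence is asserted in the $\Unot$ topology, which sees the small components as well as the large ones, and much of the work in these papers goes into controlling the small ones.

\paragraph{Our contribution.}
We reprove this theorem, in the same topology and under a hypothesis that includes those of the thesis. The argument is the same for the three classes, apart from one paragraph. Besides standard facts on martingales, L\'evy processes and weak convergence, it uses the martingale central limit theorem and a theorem of L\'evy on atoms. It uses no earlier result on critical random graphs or on their limiting processes. We set up the notation before giving the statements.

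\section{Definitions and notation}\label{sec:notation}

Let $d_1\ge\dots\ge d_n\ge0$ be integers with even sum $\ell_n$. The multigraph $\CM$ is obtained by giving $d_i$ half-edges to vertex $i$ and pairing all half-edges uniformly at random. Conditioned on being simple, it is the uniform simple graph $\UM$ with these degrees. We write $(x)_j=x(x-1)\cdots(x-j+1)$ and $\nu_n=\sum_i(d_i)_2/\ell_n$. A component $\sC$ with $|\sC|$ vertices and $e(\sC)$ edges has surplus $\SP(\sC)=e(\sC)-|\sC|+1$.

Let $\ell^p_\downarrow$ be the set of non-negative, non-increasing sequences in $\ell^p$. The space $\Unot$ of \cite{BBW14} consists of the sequences of pairs $(x_i,y_i)\in[0,\infty)\times\mathbb Z_{\ge0}$ in decreasing lexicographic order, with $\sum_i(x_i^2+x_iy_i)<\infty$ and with $y_i=0$ if $x_i=0$. Its metric is
\[
d_{\mathbb U}\big((\mathbf x,\mathbf y),(\mathbf x',\mathbf y')\big)=\Big(\sum_i(x_i-x_i')^2\Big)^{1/2}+\sum_i|x_iy_i-x_i'y_i'|.
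\]
Finite lists are padded with $(0,0)$. Processes converge in the Skorohod $J_1$ topology.

Fix $\mu>0$, $\lambda\in\mathbb R$, $\kappa\ge0$ and $\bth\in\ell^3_\downarrow$. Take a standard Brownian motion $B$ and exponential variables $\zeta_i$ of rate $\theta_i/\mu$, all independent. The limiting process is
\begin{equation}\label{eq:X}
X(t)=\sqrt{\kappa/\mu}\,B(t)+\lambda t-\frac{\kappa t^2}{2\mu^2}+\sum_{i\ge1}\theta_i\Big(\ind{\zeta_i\le t}-\frac{\theta_it}{\mu}\Big).
\end{equation}
Put $\uX(t)=\inf_{s\le t}X(s)$ and $W=X-\uX$. An \emph{excursion} is an interval $\gamma=(l,r)$ on which $W>0$, with $\uX(l)=\uX(r)$ and with $W(t)\wedge W(t-)=0$ at both end points. Its length is $|\gamma|$.

Let $\Pi$ be a unit-rate Poisson process on $(0,\infty)^2$, independent of $X$. A \emph{mark} is a time $t$ such that $(t,y)\in\Pi$ for some $y\le W(t)/\mu$. Thus marks arrive with intensity $W/\mu$. With $N(\gamma)$ the number of marks in $\gamma$, we let $\bZ=\bZ(\mu,\lambda,\kappa,\bth)$ be the ordered list of the pairs $(|\gamma|,N(\gamma))$.

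\section{Main results}

\subsection{Configuration model results}

The hypothesis involves the scale $a=a_n$ of the exploration process and the scale $b=b_n$ of the largest components.

\begin{assumption}\label{ass}
As $n\to\infty$, we have $a,b\to\infty$ and the following.
\begin{enumerate}[(i)]
\item (\emph{Scales}) $\ell_n/(ab)\to\mu>0$ and $b=O(a^2)$.
\item (\emph{High-degree vertices and third moment}) For some $\bth\in\ell^3_\downarrow$ and $\kappa\ge0$,
\[
d_i/a\to\theta_i\ \text{ for each }i,\qquad a^{-3}\sum_i(d_i)_3\to\kappa+\sum_i\theta_i^3 .
\]
\item (\emph{Critical window}) $\lambda_n:=(b/a)(\nu_n-1)\to\lambda\in\mathbb R$.
\item (\emph{Regime}) One of the following holds:
\begin{enumerate}
\item[(A)] $ab=n$ and $a=o(b)$, and either $\kappa>0$ or $\bth\notin\ell^2_\downarrow$;
\item[(B)] $a=b$, $\kappa=0$, $\bth\notin\ell^1_\downarrow$ and $\sum_i\theta_i^2=\mu(1+\lambda)$.
\end{enumerate}
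\end{enumerate}
\end{assumption}

Let $\bZ_n$ be the ordered list of the pairs $(|\sC|/b,\SP(\sC))$. In case (A), $\sC$ ranges over all components. In case (B), it ranges over those with at least three vertices.

\begin{theorem}\label{thm:main}
If Assumption~\ref{ass} holds, then $\bZ\in\Unot$ almost surely, and $\CM$ satisfies $\bZ_n\dto\bZ$ in the $\Unot$ topology.
\end{theorem}

\begin{theorem}\label{thm:simple}
In case {\rm(A)}, the same convergence holds for $\UM$.
\end{theorem}

\begin{remark}[Finite third moment]
In \cite[Section 2.2.1]{D18}, the degree of a uniform vertex converges in law and in third moment to some $D$ with $\PR(D=1)>0$, and $\nu_n=1+(\lambda+o(1))n^{-1/3}$. Then $d_1=o(n^{1/3})$ and $\E[D(D-2)]=0$, so that $\PR(D\ge3)>0$. Hence (A) holds with $a=n^{1/3}$, $\bth=0$, $\mu=\E[D]$ and $\kappa=\E[(D)_3]>0$. The constant $\eta=\E[D^3]\mu-\E[D^2]^2$ of the thesis equals $\kappa\mu$, so \eqref{eq:X} is the process used there.
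\end{remark}

\begin{remark}[Infinite third moment]
In \cite[Section 3.2.1]{D18}, $a$ is $n^{1/(\tau-1)}$ times a slowly varying function, where $\tau\in(3,4)$, and $b=n/a$. It is assumed that $d_i/a\to\theta_i$ with $\bth\in\ell^3_\downarrow\setminus\ell^2_\downarrow$, that $\lim_k\limsup_na^{-3}\sum_{i>k}d_i^3=0$, and that (i) and (iii) hold. This is (A) with $\kappa=0$. The factor $1/\mu$ in the intensity of the marks is missing from the definition in that chapter, but appears in its proof. Theorem~\ref{thm:main} also allows $\kappa>0$ and $\bth\ne0$ together, which the thesis does not.
\end{remark}

\subsection{Percolation results}

Let $\mathrm{CM}_n(\boldsymbol d,p)$ be the graph obtained by keeping each edge of $\CM$ independently with probability $p=p_n$.

\begin{theorem}\label{thm:perc}
Suppose that {\rm(i)}, {\rm(ii)} and {\rm(A)} hold, that $\nu_n\to\nu\in(1,\infty)$, and that $p\nu_n=1+(\lambda+o(1))a/b$. Then the vector $\bZ_n$ of $\mathrm{CM}_n(\boldsymbol d,p)$ converges in distribution in $\Unot$ to $\bZ(\mu/\nu,\lambda,\kappa/\nu^3,\bth/\nu)$.
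\end{theorem}

\begin{theorem}\label{thm:sf}
Let $\alpha\in(1/2,1)$. Suppose that $\ell_n/n\to\mu>0$, that $n^{-\alpha}d_i\to\theta_i$ with $\bth\in\ell^2_\downarrow\setminus\ell^1_\downarrow$, and that $\lim_k\limsup_nn^{-2\alpha}\sum_{i>k}d_i^2=0$. Let $p\nu_n\to\chi\in(0,\infty)$, and put $b=n^{1-\alpha}$ and $c=\chi\mu/\sum_i\theta_i^2$. Form $\bZ_n$ from the components of $\mathrm{CM}_n(\boldsymbol d,p)$ with at least three vertices. Then $\bZ_n\dto\bZ(c\mu,\chi-1,0,c\bth)$ in $\Unot$.
\end{theorem}

The hypothesis of Theorem~\ref{thm:sf} is that of \cite[Section 6.1.1]{D18}. Its limiting process is $c\sum_i\theta_i\ind{\zeta_i\le t}-t$, with $\zeta_i$ of rate $\theta_i/\mu$. These constants agree with \cite{DHL21}, which revises those of the thesis. The additional condition on $\bth$ imposed in \cite{DHL21} is not needed here.

\begin{remark}[Isolated edges]\label{rem:edges}
The statements in \cite[Section 6.1.1]{D18} and in the arXiv version of \cite{DHL21} discard only the isolated vertices. This is not enough. In case (B), $b^{-2}\sum_i(d_i)_2\to\sum_i\theta_i^2$, so the bound $\sum_{i:d_i\ge2}d_i\le kd_1+\sum_{i>k}(d_i)_2$ shows that vertices of degree at least two carry $o(b^2)$ half-edges. There are therefore $(\mu/2+o(1))b^2$ isolated edges. Each has rescaled size $2/b$, and together they add $2\mu+o(1)$ to the sum of squares. If they are kept, the sizes are not tight in $\ell^2_\downarrow$. This applies to the percolated degrees in Theorem~\ref{thm:sf}, which satisfy (B) by Section~\ref{sec:perc}.
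\end{remark}

Section~\ref{sec:discussion} compares our method with earlier ones. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, Theorem~\ref{thm:simple} in Section~\ref{sec:simple}, and the percolation results in Section~\ref{sec:perc}.

\section{Discussion}\label{sec:discussion}

\subsection{Relation to previous work}

\noindent\textbf{Earlier proofs.}
The Brownian limit was obtained by Nachmias and Peres \cite{NP10b} for percolation on random regular graphs, by Riordan \cite{R12} for bounded degrees, and by Joseph \cite{Jo14} for i.i.d.\ degrees. Joseph also treated i.i.d.\ power-law degrees, which Conchon-Kerjan and Goldschmidt \cite{CG23} approach by a change of measure. Recent work obtains Aldous's limit by counting components \cite{HS26,S26}, but for models with independent edges. For deterministic degrees and the $\Unot$ topology, the only proofs we know are those of \cite{D18,DHL21,DHLS17,DHLS20}.

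Those proofs analyze a discrete walk with dependent increments, and then establish tightness in several stages. They make the graph subcritical by removing its early components or its hubs, and apply the path-counting bound of Janson \cite{J10}. For finite third moment, they also use Aldous's size-biased point processes. For the surplus, they bound the probability of $k$ surplus edges in each dyadic range of sizes, first in the subcritical part of the window and then, by a further reduction, in general. We replace all of these stages by Lemmas~\ref{lem:key} and~\ref{lem:early}.

\medskip\noindent\textbf{Borrowed ideas.}
Reading components from excursions, and exploiting their size-biased order, are due to Aldous \cite{A97}. Exponential clocks for exploring the configuration model come from Janson and Luczak \cite{JL09}. For multiplicative graphs, clocks and comparison with a L\'evy process are used in \cite{AL98,BDW21,Li19}, and the process \eqref{eq:X} is that of Aldous and Limic \cite{AL98}. Marks are encoded by a planar Poisson process in \cite{ABG12}. Lemma~\ref{lem:limit} is close to \cite[Proposition 14]{AL98}, and ties are excluded through absence of atoms as in \cite{DHL21}.

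Optional stopping for the component of one vertex is the method of Nachmias and Peres \cite{NP10a}. It is used for given degrees in \cite{HM12} and in the surplus estimate of the thesis. For simple graphs, we follow \cite{Jo14} and \cite[Section 3.7]{D18} in conditioning on the early components, but we do not need to count their loops and multiple edges.

\subsection{Proof ideas}

Each vertex is discovered when its own exponential clock rings. The exploration process is then a sum of independent terms, and surplus edges are triggered by the same Poisson process $\Pi$ that defines the marks. This identifies the components found in bounded time.

For the remaining components, we explore from one vertex for $\eps b$ steps. An exponential martingale bounds the expected duration of this exploration. That bound controls the expected number of active half-edges, and hence the expected surplus. Summing over the starting vertex shows that small components are negligible and that there are $O(1)$ large ones. Since components are found in size-biased order, these few large ones are found early.

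\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assumption~\ref{ass} is in force throughout this section. It implies that $a=O(b)$ and $\nu_n=O(1)$. The letter $C$ denotes constants that depend only on the sequence of degree sequences and on the scales.

\subsection{Properties of the limiting process}

Let $\zeta_i$ be the first point of a Poisson process $\mathcal N_i$ of rate $\theta_i/\mu$, and set
\[
L(t)=\sqrt{\kappa/\mu}\,B(t)+\lambda t+\sum_i\theta_i\big(\mathcal N_i(t)-\theta_it/\mu\big).
\]
Since $\sum_i\theta_i^3<\infty$, the series converges locally uniformly in probability by Doob's inequality. The process $L$ is a L\'evy process without negative jumps, and $\E[\e^{-uL(t)}]=\e^{t\psi(u)}$ for $u\ge0$, where
\[
\psi(u)=-\lambda u+\frac{\kappa u^2}{2\mu}+\sum_i\frac{\theta_i}{\mu}\,g(u\theta_i),\qquad g(z)=\e^{-z}-1+z\ge0 .
\]
By monotone convergence,
\begin{equation}\label{eq:Lambda}
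\lim_{u\to\infty}\psi(u)/u=\Lambda,\qquad\text{where $\Lambda=\infty$ in case (A) and $\Lambda=1$ in case (B).}
\end{equation}
The difference
\begin{equation}\label{eq:LX}
L(t)-X(t)=\frac{\kappa t^2}{2\mu^2}+\sum_i\theta_i(\mathcal N_i(t)-1)^+
\end{equation}
is non-decreasing and has finite mean. So the series in \eqref{eq:X} also converges locally uniformly in probability, $X$ has no negative jumps, and $\uX$ is continuous.

\begin{lemma}\label{lem:limit}
Fix $\eps>0$. Almost surely:
\begin{enumerate}[\rm(a)]
\item $X(t)\to-\infty$ as $t\to\infty$.
\item The excursions are exactly the maximal open intervals on which $\uX$ is constant. Inside each of them $W(t)\wedge W(t-)>0$, and $W=0$ at its right end point.
\item The excursion lengths are distinct, and none equals $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide \eqref{eq:LX} by $t$. The strong law of large numbers for $L$ and for each $\mathcal N_i$ gives $\limsup_tX(t)/t\le-\Lambda$.

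(b) Choose $u$ with $\psi(u)>0$, and let $T_\delta=\inf\{t:L(t)<-\delta\}$. Stopping the martingale $\e^{-uL(t)-t\psi(u)}$ at $T_\delta\wedge1$ gives $\E[\e^{-\psi(u)(T_\delta\wedge1)}]\ge\e^{-u\delta}$. Hence $T_\delta\pto0$ as $\delta\downarrow0$.

Fix rationals $q,h>0$. Let $\tau_\delta=\inf\{t\ge q:X(t)\le\uX(q)+\delta\}$ and $\tau=\sup_{\delta>0}\tau_\delta$. The increments of $X$ are at most those of $L$, so the strong Markov property gives
\[
\PR\big(\uX(\tau_\delta+h)<\uX(q)\big)\ge\PR(T_\delta<h).
\]
Letting $\delta\downarrow0$, we get $\uX(\tau+h)<\uX(q)$ almost surely, for all such $q$ and $h$.

Suppose that $\uX$ is constant on an open interval $I$ and that $W(t)\wedge W(t-)=0$ for some $t\in I$. Take $q<t<t+h$ in $I$. Then $\tau\le t$, which is a contradiction. If $I=(l,r)$ is maximal, then maximality and right-continuity give $W(l)\wedge W(l-)=0$ and $W(r)=0$. This proves (b).

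(c) Let $\sF_q$ be the history up to a rational time $q$. We claim that for $t>q$ the law of $X(t)$ given $\sF_q$ has no atoms. This is clear if $\kappa>0$. If $\kappa=0$, we use L\'evy's theorem \cite{Le31}: an almost surely convergent series of independent variables $U_i$ has no atoms if $\sum_i(1-\max_x\PR(U_i=x))=\infty$. Given $\sF_q$, the terms of \eqref{eq:X} are independent. Each term with $\zeta_i>q$ takes two values, the larger with probability $1-\e^{-\theta_i(t-q)/\mu}$. Since $\sum_i\theta_i=\infty$, also $\sum_i\theta_i\ind{\zeta_i>q}=\infty$ almost surely, and the claim follows.

Now let $(l,r)$ be the excursion containing $q$, if there is one. Suppose that its length equals $\eps$ or the length of an earlier excursion. Then $r$ is one of countably many times determined by $\sF_q$, and $X(r)=\uX(q)$ by (b). By the claim, this has probability zero.
\end{proof}

\subsection{The exploration process}

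Define $\beta_n=ab/\ell_n$, $r_i=d_ib/\ell_n$ and $w_i=(d_i-2)/a$. Then $\beta_n\to1/\mu$, and
\begin{equation}\label{eq:sums}
\sum_ir_i=b,\qquad\sum_ir_iw_i=\lambda_n,\qquad\sum_ir_iw_i^2=\frac{\beta_n}{a^3}\sum_i(d_i)_3-\frac{\lambda_n}{a}\to\frac1\mu\Big(\kappa+\sum_i\theta_i^3\Big).
\end{equation}
Let $\xi_i$ be independent exponential variables of rate $r_i$, independent of $\Pi$. Vertex $i$ is \emph{discovered} at time $\xi_i$. Isolated vertices are never discovered. A half-edge is \emph{active} if it is unpaired and its vertex has been discovered. Let $A_n(t)$ be the number of active half-edges, and call the one with the smallest label the \emph{current} half-edge.

\begin{algo}[Exploring the graph]\label{algo}\leavevmode
\begin{itemize}
\item[(S1)] At time $\xi_i$, if $A_n(\xi_i-)=0$, then $i$ becomes the \emph{root} of a new component. Otherwise, pair the current half-edge with a uniform half-edge of $i$.
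\item[(S2)] At each time $t$ such that $(t,y)\in\Pi$ for some $y\le(A_n(t-)-1)b/\ell_n$, pair the current half-edge with a uniform other active half-edge.
\end{itemize}
\end{algo}

The current half-edge is paired with each other unpaired half-edge at the same rate $b/\ell_n$. Each root is chosen among the undiscovered vertices with probability proportional to its degree. Hence the algorithm generates $\CM$, and, given the graph, the components appear in an order that is size-biased by total degree. Each component is explored during a time interval, and its surplus is the number of steps (S2) in that interval.

Let $K_n(t)$ and $S_n(t)$ count the roots and the steps (S2) up to time $t$. Put
\[
X_n(t)=\sum_iw_i\ind{\xi_i\le t},\qquad V_n(t)=\frac1b\sum_i\ind{\xi_i\le t},\qquad W_n=X_n-\uX_n .
\]
Counting half-edges gives $A_n=aX_n+2K_n-2S_n$. Since $A_n$ is non-negative and vanishes just before each root, it follows that
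\begin{equation}\label{eq:pathwise}
0\le2K_n+a\uX_n\le2+2S_n,\qquad\text{and hence}\qquad-2S_n\le A_n-aW_n\le2 .
\end{equation}

\subsection{Convergence of the exploration process}

We use the martingale central limit theorem in the following form \cite[Theorem 7.1.4]{EK86}. Let $M_n$ be square-integrable martingales started at $0$, whose jumps are bounded by constants tending to $0$. If their predictable variations are continuous and $\langle M_n\rangle(t)\pto\sigma^2t$ for each $t$, then $M_n\dto\sigma B$.

\begin{proposition}\label{prop:walk}
As $n\to\infty$, $X_n\dto X$, and $V_n(t)\pto t$ locally uniformly.
\end{proposition}

\begin{proof}
We have $\sum_ir_i^2/b=(\nu_n+1)b/\ell_n\to0$. So $V_n(t)$ has mean $t+o(1)$, and its variance is at most $t/b$. Monotonicity makes the convergence locally uniform.

By \eqref{eq:sums}, $X_n(t)=\lambda_nt+\sum_iw_i(\ind{\xi_i\le t}-r_it)$. For fixed $i$, we have $w_i\to\theta_i$ and $r_i\to\theta_i/\mu$. So for fixed $k$, the first $k$ terms converge in distribution to the first $k$ terms of the series in \eqref{eq:X}. Let $k_n\to\infty$ so slowly that $k_n=o(a)$, that the sum of the first $k_n$ terms converges in distribution to the whole series, and that $\sum_{i\le k_n}r_iw_i^2\to\sum_i\theta_i^3/\mu$. Write $\sum'$ for sums over $i>k_n$. Then
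\begin{equation}\label{eq:bulk}
\max_{i>k_n}\,(r_i+|w_i|)\to0,\qquad{\sum}'r_iw_i^2\to\kappa/\mu,\qquad{\sum}'r_i^2w_i^2\to0 .
\end{equation}
The terms with $i>k_n$ are independent of the others. They sum to $M_n(t)-\int_0^tQ_n(s)\,\mathrm ds$, where
\[
M_n(t)={\sum}'w_i\big(\ind{\xi_i\le t}-r_i(\xi_i\wedge t)\big),\qquad Q_n(s)={\sum}'r_iw_i\ind{\xi_i\le s}.
\]
Here $M_n$ is a martingale with $\langle M_n\rangle(t)=\sum'r_iw_i^2(\xi_i\wedge t)$. This differs from $t\sum'r_iw_i^2$ by at most $t^2\sum'r_i^2w_i^2$ in $L^1$. Hence $M_n\dto\sqrt{\kappa/\mu}\,B$.

Next, $r_i\le3\beta_n|w_i|$ whenever $w_i\ne0$, so $\sum'r_i^3|w_i|\to0$. Also $\sum'r_i^3w_i^2\to0$. Thus, locally uniformly in $s$, $Q_n(s)$ has variance $o(1)$ and mean $s\sum'r_i^2w_i+o(1)$. Finally, $r_i=\beta_n(w_i+2/a)$ gives
\[
{\sum}'r_i^2w_i=\beta_n{\sum}'r_iw_i^2+\frac{2\beta_n}{a}\big(\lambda_n+O(k_n)\big)\to\frac{\kappa}{\mu^2}.
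\]
So $\int_0^tQ_n(s)\,\mathrm ds\pto\kappa t^2/(2\mu^2)$ locally uniformly. The terms with $i>k_n$ therefore have a continuous limit, and adding the two independent parts completes the proof.
\end{proof}

The exploration intervals, sizes and surpluses of the components are functions of $(X_n,V_n,\Pi)$. By the Skorohod representation theorem, we may assume that Proposition~\ref{prop:walk} holds almost surely, with one independent process $\Pi$ for all $n$. Then $W_n\to W$. By the bound $A_n\le aW_n+2$, the steps (S2) before time $T$ use only points of $\Pi$ in a bounded box, so $\sup_nS_n(T)<\infty$. Now \eqref{eq:pathwise} yields, almost surely,
\begin{equation}\label{eq:AK}
A_n/a\to W,\qquad\text{and}\qquad2K_n/a\to-\uX\ \text{ locally uniformly.}
\end{equation}

For a component $\sC$, put
\[
Y(\sC)=\frac{|\sC|+\SP(\sC)}{b}=\frac{e(\sC)+1}{b}.
\]
Given $\eps>0$, call $\sC$ \emph{large} if $Y(\sC)>\eps$, and \emph{small} otherwise.

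\begin{lemma}\label{lem:match}
Almost surely:
\begin{enumerate}[\rm(a)]
\item For each excursion $\gamma$, there are components $\sC_n(\gamma)$ whose exploration intervals converge to $\gamma$. They satisfy $|\sC_n(\gamma)|/b\to|\gamma|$, and $\SP(\sC_n(\gamma))=N(\gamma)$ for all large $n$.
\item Given $T$ and $\eps$, for all large $n$, every large component whose root is discovered before time $T$ equals $\sC_n(\gamma)$ for an excursion $\gamma=(l,r)$ with $l\le T$ and $|\gamma|\ge\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma=(l,r)$ and let $\delta>0$ be small. By Lemma~\ref{lem:limit}(b), $W$ is bounded away from zero on compact subsets of $\gamma$. By \eqref{eq:AK}, for large $n$ we have $A_n>0$ on $[l+\delta,r-\delta]$, so a single component $\sC_n(\gamma)$ is explored throughout this interval. Moreover, $\uX(r+\delta)<\uX(r)$, and $\uX(l-\delta)>\uX(l)$ if $l>0$. So \eqref{eq:AK} shows that roots appear in $(r,r+\delta]$ and, if $l>0$, in $(l-\delta,l]$. Hence the exploration interval converges to $\gamma$, and $V_n(t)\to t$ gives the size.

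Almost surely, no point of $\Pi$ lies on the graph of $W/\mu$, or above a jump time of $X$ or an end point of an excursion. The threshold in (S2) is $\beta_n(A_n(t-)-1)/a$, which tends to $W(t)/\mu$ at continuity points of $X$. So on any bounded interval, for large $n$, the times of the steps (S2) are exactly the marks. This gives the surplus.

(b) Suppose that the claim fails along a subsequence, and choose an offending component for each $n$. Take $T'$ with $\uX(T')<\uX(T)$. By \eqref{eq:AK}, these components are completed before time $T'$, so their surpluses are bounded. Along a further subsequence, their intervals converge to an interval $I$, which has length at least $\eps$ because $V_n(t)\to t$. Since $K_n$ is constant on each exploration interval, $\uX$ is constant on $I$. So the interior of $I$ lies in an excursion $\gamma=(l,r)$, with $l\le T$ and $|\gamma|\ge\eps$. For large $n$, the chosen component overlaps in time with $\sC_n(\gamma)$, so the two are equal. This is a contradiction.
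\end{proof}

\subsection{Small components are negligible}

Let $H_n(\eps)$ be the number of large components. Let $\Sigma_n(\eps)$ be the sum of $Y(\sC)^2+Y(\sC)\SP(\sC)$ over the small components that enter $\bZ_n$.

\begin{proposition}\label{prop:tight}
For all sufficiently small $\eps$, $\limsup_n\E[H_n(\eps)]<\infty$. Moreover,
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\E[\Sigma_n(\eps)]=0.
\]
\end{proposition}

Both assertions follow from the next estimate on the component $\sC(v)$ of a vertex $v$. Recall $\Lambda$ from \eqref{eq:Lambda}.

\begin{lemma}\label{lem:key}
Let $0<R<\Lambda$. There are $\eps_0>0$ and $C_R<\infty$ such that, for $0<\eps\le\eps_0$, for all large $n$, and for every $v$ with $d_v\ge1$,
\[
\E\big[Y(\sC(v))\wedge\eps\big]\le\frac{4d_v}{Ra},\qquad
\E\big[\SP(\sC(v))\ind{Y(\sC(v))\le\eps}\big]\le\frac{C_R\,\eps\,d_v}{a}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tight} using Lemma~\ref{lem:key}]
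A component with at least one edge satisfies $bY(\sC)\le2e(\sC)=\sum_{v\in\sC}d_v$. Multiply the bounds of Lemma~\ref{lem:key} by $d_v/b$ and sum over $v$. Since $\sum_vd_v^2=(\nu_n+1)\ell_n\le Cab$, we get
\begin{equation}\label{eq:summed}
\E\Big[\sum_{\sC:\,e(\sC)\ge1}Y(\sC)\big(Y(\sC)\wedge\eps\big)\Big]\le\frac CR,\qquad
\E\Big[\sum_{\sC\text{ small}}Y(\sC)\SP(\sC)\Big]\le CC_R\,\eps .
\end{equation}
The first bound gives $\E[H_n(\eps)]\le C/(R\eps^2)$, and the second handles the surplus. It remains to bound the sum of $Y(\sC)^2$ over small components. In case (A), isolated vertices contribute at most $n/b^2=a/b\to0$. The other components contribute at most $C/R$ in expectation, and $R$ may be taken arbitrarily large.

In case (B), take $R=1/2$. If $|\sC|\ge3$, then every edge of $\sC$ has an end of degree at least two, so $bY(\sC)\le2\sum_{v\in\sC:\,d_v\ge2}d_v$. If $\sC$ is also small, then all its degrees are at most $2\eps b$. By Lemma~\ref{lem:key}, the expected sum is at most $32b^{-2}\sum_{v:\,d_v\le2\eps b}(d_v)_2$. Since $b^{-2}\sum_v(d_v)_2\to\sum_i\theta_i^2$, the upper limit of this bound is at most $32\sum_{i:\,\theta_i\le2\eps}\theta_i^2$, which tends to $0$ with $\eps$.
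\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\eps\le1$ and $m=\lfloor\eps b\rfloor$. Explore $\sC(v)$ in discrete steps, starting with the $d_v$ half-edges of $v$ active. At each step, pair an active half-edge with a uniform other unpaired half-edge. Let $A_k$ be the number of active half-edges after $k$ steps, and $\mathscr G_k$ the history. The exploration ends at step $\tau=e(\sC(v))$, where $A_\tau=0$. Put $\rho=\tau\wedge m$.

For $k<\rho$, the increment $\Delta=A_{k+1}-A_k$ equals $d_i-2$ if an undiscovered vertex $i$ is found, which has probability $d_i/(\ell_n-2k-1)$. Otherwise it equals $-2$. Also $\ell_n/(\ell_n-2m)\le1+C\eps/a$. Hence, for any non-decreasing $f$ with $f(-1)=0$,
\begin{equation}\label{eq:dom}
\E[f(\Delta)\mid\mathscr G_k]\le\Big(1+\frac{C\eps}{a}\Big)\sum_i\frac{d_i}{\ell_n}f(d_i-2).
\end{equation}
We apply this inequality to two functions.

\emph{The size.} Choose $u>0$ with $\psi(u)>Ru$, put $s=u/a$, and take $f(j)=1-\e^{-s(j+1)}$. The sum in \eqref{eq:dom} equals $1-\e^{-s}\phi_n$, where $\phi_n=\sum_i(d_i/\ell_n)\e^{-uw_i}$, and it is at most $s\nu_n$. Since $b=O(a^2)$, for large $n$ we obtain
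\[
\E[\e^{-s\Delta}\mid\mathscr G_k]\ge\phi_n-C\eps u/b .
\]
By \eqref{eq:sums}, $b(\phi_n-1)=-u\lambda_n+\sum_ir_ig(uw_i)$. All terms of this sum are non-negative. Keeping any fixed number of initial terms, and applying \eqref{eq:bulk} to those with $i>k_n$, we find $\liminf_nb(\phi_n-1)\ge\psi(u)$.

Choose $\eps_0\le1\wedge(Ru)^{-1}$ with $\psi(u)-C\eps_0u>Ru$. Then $\E[\e^{-s\Delta}\mid\mathscr G_k]\ge\e^{Ru/b}$ for large $n$. So $\exp(-sA_k-Ruk/b)$, stopped at $\rho$, is a submartingale. Using $A_\rho\ge0$, $Ru\rho/b\le1$ and $\e^{-z}\le1-z/2$ on $[0,1]$, we get
\[
1-\frac{ud_v}{a}\le\e^{-sd_v}\le\E\big[\e^{-Ru\rho/b}\big]\le1-\frac{Ru}{2b}\,\E[\rho].
\]
Thus $\E[\rho]\le2bd_v/(Ra)$. The first bound follows, because $Y(\sC(v))\wedge\eps\le(\rho+1)/b\le2\rho/b$.

\emph{The surplus.} Taking $f(j)=j+1$ in \eqref{eq:dom} gives $\E[\Delta\mid\mathscr G_k]\le\nu_n-1+C/a\le Ca/b$. So, for $k\le m$,
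\[
\E[A_{k\wedge\tau}]\le d_v+\frac{Ca}{b}\,\E[\rho]\le\Big(1+\frac{2C}{R}\Big)d_v .
\]
For $k<m$, step $k+1$ creates a surplus edge with conditional probability at most $A_{k\wedge\tau}/(\ell_n-2m)$. The expected number of surplus edges in the first $m$ steps is therefore at most $C_R\eps d_v/a$. If $Y(\sC(v))\le\eps$, then $\tau\le m$, and these are all the surplus edges of $\sC(v)$.
\end{proof}

\subsection{Large components are found early}

\begin{lemma}\label{lem:early}
Let $\eps$ be sufficiently small. Then
\[
\lim_{x\to\infty}\limsup_{n\to\infty}\PR\big(\text{some large component is not among the first $\lfloor xa\rfloor$ explored}\big)=0,
\]
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\PR\big(\text{some large component has its root discovered after time }T\big)=0.
\]
\end{lemma}

\begin{proof}
Condition on the graph. A large component has total degree more than $\eps b$. Until it is explored, each new root lies in it with probability at least $\eps b/\ell_n=\eps\beta_n/a$. The first probability is thus at most $\E[H_n(\eps)]\exp(-\eps\beta_n\lfloor xa\rfloor/a)$, and Proposition~\ref{prop:tight} applies. The second claim follows, since $K_n(T)/a\to-\uX(T)/2$ and $\uX(T)\to-\infty$.
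\end{proof}

\subsection{Completing the proof}\label{sec:complete}

Fix a small $\eps$, and put $\Sigma(\eps)=\sum_{|\gamma|<\eps}(|\gamma|^2+|\gamma|N(\gamma))$. By Lemma~\ref{lem:match}(a) and Fatou's lemma,
\[
\E\big[\#\{\gamma:|\gamma|>\eps\}\big]\le\liminf_n\E[H_n(\eps)],\qquad\E[\Sigma(\eps)]\le\liminf_n\E[\Sigma_n(\eps)].
\]
Proposition~\ref{prop:tight} now shows that $\bZ\in\Unot$ almost surely.

By Lemmas~\ref{lem:limit}(c), \ref{lem:match} and \ref{lem:early}, with probability tending to one, the large components are exactly the $\sC_n(\gamma)$ with $|\gamma|>\eps$, and each of them has more than $\eps b$ vertices. Small components have at most $\eps b$ vertices, so the large ones fill the first places of $\bZ_n$. The excursion lengths are distinct, so these components appear in the same order as their excursions do in $\bZ$. Therefore
\[
d_{\mathbb U}(\bZ_n,\bZ)\le o_{\PR}(1)+\Sigma_n(\eps)^{1/2}+\Sigma_n(\eps)+\Sigma(\eps)^{1/2}+\Sigma(\eps).
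\]
Let $n\to\infty$ and then $\eps\downarrow0$. By Proposition~\ref{prop:tight}, $d_{\mathbb U}(\bZ_n,\bZ)\pto0$, which proves Theorem~\ref{thm:main}.\qed

\section{Uniform simple graphs}\label{sec:simple}

We prove Theorem~\ref{thm:simple} using the following formula \cite[Corollary 1.5]{J09}. If $\ell_n\to\infty$ and $\max_id_i=o(\ell_n^{1/2})$, then
\begin{equation}\label{eq:janson}
\PR(\CM\text{ is simple})=\exp(-\nu_n/2-\nu_n^2/4)+o(1).
\end{equation}
In case (A) this applies, and the limit is $\e^{-3/4}$.

Fix $x>0$. Let $\bZ_n^x$ be the ordered vector formed from the first $\lfloor xa\rfloor$ components, and let $\sigma_n$ be the time at which they are completed. Suppose that all large components are among them and fill the first places of $\bZ_n$, as in Section~\ref{sec:complete}. Then $d_{\mathbb U}(\bZ_n,\bZ_n^x)\le2\Sigma_n(\eps)^{1/2}+2\Sigma_n(\eps)$. By Lemma~\ref{lem:early} and Proposition~\ref{prop:tight}, for every $\delta>0$,
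\begin{equation}\label{eq:approx}
\lim_{x\to\infty}\limsup_{n\to\infty}\PR\big(d_{\mathbb U}(\bZ_n,\bZ_n^x)>\delta\big)=0 .
\end{equation}

Given the history up to time $\sigma_n$, the graph $G_n'$ on the undiscovered vertices is a configuration model. The times $\sigma_n$ are tight by \eqref{eq:AK}. For fixed $T$, \eqref{eq:sums} gives
\[
\E\Big[\sum_id_i^2\ind{\xi_i\le T}\Big]\le T\sum_ir_i(2a^2w_i^2+8)=O(a^2+b)=o(\ell_n).
\]
So \eqref{eq:janson} shows that the conditional probability that $G_n'$ is simple also tends to $\e^{-3/4}$, in probability.

If $\CM$ is simple, then so is $G_n'$. These two nested events have the same limiting probability, so they differ by an event of probability $o(1)$. Hence, for bounded Lipschitz $F$,
\[
\E\big[F(\bZ_n^x)\ind{\CM\text{ is simple}}\big]=\E\big[F(\bZ_n^x)\ind{G_n'\text{ is simple}}\big]+o(1)=\e^{-3/4}\,\E[F(\bZ_n^x)]+o(1).
\]
By \eqref{eq:approx}, the first and last expressions also agree up to $o(1)$ with $\bZ_n$ in place of $\bZ_n^x$. Theorem~\ref{thm:simple} now follows from Theorem~\ref{thm:main}.\qed

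\section{Critical percolation}\label{sec:perc}

Let $d_i'$ be the degree of $i$ after percolation, and define $\ell_n'$ and $\nu_n'$ accordingly. Given the set of retained half-edges, all their pairings are equally likely. So, given $\boldsymbol d'$, the percolated graph is a configuration model, as Fountoulakis \cite{F07} observed. It suffices to check that the limits in Assumption~\ref{ass} hold in probability for the reordered sequence $\boldsymbol d'$. Indeed, every subsequence then has a further subsequence along which they hold almost surely, and Theorem~\ref{thm:main} applies conditionally.

We use two simple facts. Given $\CM$, the degree $d_i'$ has mean $pd_i$ and variance at most $2pd_i$. The number $J_n$ of loops of $\CM$ has mean $\sum_i\binom{d_i}{2}/(\ell_n-1)\le\nu_n$.

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Here $p\to1/\nu$. So $d_i'/a\pto\theta_i/\nu$, and this persists after reordering because $d_i'\le d_i$.

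Condition on $\CM$ and let $j\in\{1,2,3\}$. The sum $\sum_i(d_i')_j$ counts the ordered $j$-tuples of retained half-edges at a common vertex. A tuple is retained with probability $p^j$ unless it contains a loop, and $O(J_na)$ tuples contain one. Changing the state of an edge $uv$ changes the sum by at most $j(d_u^{j-1}+d_v^{j-1})$. By the Efron--Stein inequality, the conditional variance is at most the sum of the squares of these bounds, which is $O(\sum_vd_v^{2j-1})$. Since $\sum_vd_v^3=O(a^3)$ and $d_1=O(a)$,
\[
\ell_n'=p\ell_n+O_\PR(a^{3/2}),\quad
\sum_i(d_i')_2=p^2\nu_n\ell_n+O_\PR(a^{3/2}),\quad
\sum_i(d_i')_3=p^3\sum_i(d_i)_3+O_\PR(a^{5/2}).
\]
In particular, $\nu_n'=p\nu_n+o_\PR(a/b)$. Thus $\boldsymbol d'$ satisfies Assumption~\ref{ass}, in case (A), with the stated parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Here $p\sim cn^{1-2\alpha}$, and we take $a=b$. Since $\ell_n'/2$ is binomial with parameters $\ell_n/2$ and $p$, we have $\ell_n'/b^2\pto c\mu$. Also $d_i'/b\pto c\theta_i$ for each $i$. Counting pairs of half-edges gives
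\[
\E\Big[\sum_{i>k}(d_i')_2\Big]\le p^2\sum_{i>k}d_i^2+2p\nu_n,\qquad\text{so}\qquad\lim_{k\to\infty}\limsup_{n\to\infty}b^{-2}\,\E\Big[\sum_{i>k}(d_i')_2\Big]=0 .
\]
Therefore reordering does not change the limits $c\theta_i$, and $b^{-j}\sum_i(d_i')_j\pto\sum_i(c\theta_i)^j$ for $j=2,3$. In particular, $\nu_n'\pto\chi$. Since $\sum_i(c\theta_i)^2=c\mu\chi$, the sequence $\boldsymbol d'$ satisfies Assumption~\ref{ass}, in case (B), with the stated parameters.
\end{proof}

\section{Conclusion}

We have derived the joint limit of component sizes and surplus edges, in the $\Unot$ topology, for the three universality classes of the configuration model by one argument. The degrees enter the tightness proof mainly through the growth of $\psi$, which is why the proof needs no distinction between Brownian and jump limits, or between the two halves of the critical window. The thesis also studies the evolution across the window, the metric structure of the components, and scale-free graphs with a single-edge constraint. Those results are not reproved here.

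\end{document}
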